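\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Crit}{Crit}

\title{Nica's theorem for words of almost linear length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

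\begin{abstract}
Substitute independent uniform permutations of $n$ points into a word of
length $\ell$. The short cycles of the resulting permutation are well understood
when the word is fixed, but the available estimates break down once $\ell$
exceeds $\sqrt n$. We remove this barrier for all words. For
$n\geq\ell^{1+\epsilon}$, we prove that the $1/n$ expansion of the expected
number of fixed points holds to any order $r$ with remainder
$O((\ell^{1+\epsilon}/n)^r)$, and that Nica's Poisson limit theorem holds with
error $O(\ell^{1+\epsilon}/n)$ in total variation. Up to the $\epsilon$, the
range and the remainders of the expansion are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be the free group on a finite set $B$, and let $(\sigma_b)_{b\in B}$ be
independent uniform permutations of $\{1,\ldots,n\}$. They define a random right
action of $\F$, and we write $\fix_n(w)$ for the number of points fixed by
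$w\in\F$. Estimates on $\fix_n(w)$ underlie the trace method for random graphs
and coverings \cite{BS,Fr,LP,Pu,CGTV} and the study of the girth of random Cayley
graphs \cite{GHSSV,Eb}. In these problems the length $|w|$ grows with $n$, which
raises the question of how long a word can be before the theory for fixed words
stops applying. In this article we show that the answer is $n^{1-o(1)}$.

\subsection{Words of fixed length}

Write $w\neq1$ as $u^q$, where $u$ is not a proper power. Nica \cite{Ni} proved
that the number of $j$-cycles of $u$ converges to a Poisson variable of mean
$1/j$, and that $\E[\fix_n(w)]$ converges to the number $d(q)$ of divisors of $q$;
see also \cite{LP}. For large $n$, this expectation is a rational function of $n$.
It thus has an expansion $\sum_{k\geq0}a_k(w)n^{-k}$, with $a_0(w)=d(q)$.

The next non-zero term was identified by Puder and Parzanchevski. Let $\pi(w)$ be
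the least rank of a subgroup containing $w$ as a non-primitive element, and
$\Crit(w)$ the set of such subgroups of rank $\pi(w)$. By \cite[Theorem 1.8]{PP},
\begin{equation}\label{e:PP}
\E[\fix_n(w)]=1+\#\Crit(w)\,n^{1-\pi(w)}+O_w(n^{-\pi(w)}).
\end{equation}

\subsection{The square-root barrier}

A path of length $\ell$ in the random Schreier graph typically has about
$\ell^2/n$ self-intersections. Since the work of Broder and Shamir \cite{BS},
estimates uniform in $w$ have been obtained by treating these as rare events.
Accordingly, the uniform versions of \eqref{e:PP} due to Puder \cite[\S5]{Pu} and
to Hanany--Puder \cite[\S8]{HP} require $n>\ell^2$. The remainders given by the
polynomial method \cite{CGTV} are not small beyond this range either.

Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite{GHSSV} proposed an argument
bounding the probability that the path returns to its origin, regardless of its
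other self-intersections. Eberhard found a gap in it, and pointed out the
difficulty of controlling this event without requiring the path to be injective
\cite[\S3]{Eb}. To our knowledge, it has remained open whether every non-trivial
word of length $n^{0.51}$ even moves a given point with high probability.

\subsection{An expansion in powers of $\ell/n$}

Our first result says that the true small parameter is $\ell/n$ rather than
$\ell^2/n$. Throughout the article, implied constants depend neither on the word
nor on $B$.

\begin{thm}\label{t:main}
Let $\epsilon>0$ and $r\geq1$. For every $w\neq1$ of length at most $\ell$ and
every $n\geq\ell^{1+\epsilon}$,
\[
\E[\fix_n(w)]=\sum_{k=0}^{r-1}\frac{a_k(w)}{n^k}
+O_{\epsilon,r}\bigg(\Big(\frac{\ell^{1+\epsilon}}{n}\Big)^r\bigg).
\]
In particular, $\E[\fix_n(w)]=d(q)+O_\epsilon(\ell^{1+\epsilon}/n)$.
\end{thm}

Thus the error term of \eqref{e:PP} is
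$O_{\epsilon,\pi(w)}((\ell^{1+\epsilon}/n)^{\pi(w)})$ for all non-primitive
$w\neq1$. We do not know how far the factor $\ell^\epsilon$ can be reduced, but the
exponents are optimal at every order.

\begin{exa}
Let $w=a^m\prod_{i=1}^r b_ia^mb_i^{-1}$, for distinct letters $a,b_1,\ldots,b_r$.
Schur's lemma, applied to the character $\fix_n-1$, gives for $n\geq m\geq2$
\[
\E[\fix_n(w)]-1=\frac{\E[(\fix_n(a^m)-1)^{r+1}]}{(n-1)^r}
\geq\frac{(m-1)^{r+1}/m-1}{(n-1)^r},
\]
because $\sigma_a$ has on average $1/m$ cycles of length $m$. Here $a_k(w)=0$ for
$0<k<r$, and the remainder is at least a constant times $(|w|/n)^r$ for large $m$.
For $m=n$, the expectation no longer tends to $d(1)=1$.
\end{exa}

\subsection{Poisson approximation}

Our second result extends Nica's theorem to the same range. When $u$ is a single
letter, Arratia and Tavar\'e \cite{AT} showed that the approximation below holds
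exactly when $q=o(n)$.

\begin{thm}\label{t:poisson}
Let $u\neq1$ be cyclically reduced and not a proper power, and let $C_j$ be its
number of $j$-cycles on $\{1,\ldots,n\}$. If $q|u|\leq\ell$ and
$n\geq\ell^{1+\epsilon}$, then $(C_1,\ldots,C_q)$ is within total variation
distance $O_\epsilon(\ell^{1+\epsilon}/n)$ of a vector of independent Poisson
variables of means $1,\frac12,\ldots,\frac1q$.
\end{thm}

Since $\fix_n(u^q)=\sum_{j|q}jC_j$, this gives the asymptotic law of $\fix_n(w)$
for every non-trivial word of length at most $n^{1-\epsilon}$.

\subsection{A polynomial counting result}

A subgroup $H\ni w$ is an \emph{algebraic extension} of $w$ if no proper free
factor of $H$ contains $w$. Our proof has the following deterministic by-product.

\begin{cor}\label{c:alg}
A non-trivial word of length $\ell$ has $O_{\epsilon,r}(\ell^{r-1+\epsilon})$
algebraic extensions of rank $r$.
\end{cor}

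\subsection{Method of proof}

As in the proofs of Alon's conjecture by Friedman \cite{Fr} and Bordenave
\cite{Bo}, we discard rare ``tangled'' configurations of large rank and count the
remaining ones. For $\ell\gg\sqrt n$, however, a typical path traces a graph of
large rank. We therefore replace this graph by a \emph{hull}, which only records
the self-intersections affecting some marked edges.

In \S\ref{s:hulls} we count hulls by running the random model on barely more than
$\ell$ points, where their probabilities must still sum to one. This gives about
$\ell^r$ hulls of rank $r$. For closed paths one more factor $\ell$ has to be
saved. We do so in \S\ref{s:closed}, using the critical factorization theorem. The
two theorems are then proven in \S\ref{s:fix} and \S\ref{s:poisson}.

Sums over folded quotients of a word go back to \cite{Ni,LP,PP}. Edges traversed
only once, which are central here, were used in a deterministic setting by Buskin
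\cite{Bu} and by Beker, Mili\'cevi\'c and Mrazovi\'c \cite{BMM}. Stein's method was
applied to cycles in the permutation model in \cite{DJPP}.

\section{Patterns and hulls}\label{s:hulls}

This section contains the probabilistic tools of the article.

\subsection{Patterns}

All graphs have directed edges labelled by $B$, and morphisms preserve directions
and labels. Paths may cross edges backwards, reading the inverse letter. A graph is
\emph{folded} if no two edges with the same label share their origin or share
their terminus \cite{St}. A \emph{branch vertex} is a vertex of degree at least
$3$. We write $\chi$ for the Euler characteristic, and call $1-\chi$ the
\emph{rank} of a connected graph.

\begin{nota}
We denote by $G_n$ the Schreier graph of $(\sigma_b)_{b\in B}$, by $\Sch(H)$ the
Schreier graph on $H\backslash\F$, and by $\cT$ the Cayley tree of $\F$.
\end{nota}

\begin{defa}
A \emph{pattern} is a finite graph $\Delta$ with a set of \emph{marked} edges. Its
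\emph{pieces} are the components left when the marked edges are deleted. We write
$e(\Delta)$ for the number of marked edges and $c(\Delta)$ for the number of
pieces.

A morphism from $\Delta$ to a graph is \emph{proper} if the image of each marked
edge is the image of no other edge. We denote by $\Phi_n(\Delta)$ the expected
number of proper morphisms $\Delta\to G_n$.
\end{defa}

\begin{lem}\label{l:upper}
If $\Delta$ has at most $m<n$ edges, then
$\Phi_n(\Delta)\leq n^{c(\Delta)}(n-m)^{-e(\Delta)}$.
\end{lem}

\begin{proof}
Choose the image of one vertex in each piece, and reveal the images of the unmarked
edges. This determines the morphism. For it to exist and be proper, $e(\Delta)$
prescribed edges, distinct and not yet revealed, must belong to $G_n$. Each does so
with conditional probability at most $1/(n-m)$.
\end{proof}

\subsection{A first bound on returns}

The following estimate already goes beyond the square-root barrier.

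\begin{lem}\label{l:return}
Let $x_0,\ldots,x_s$ be the path of $G_n$ reading a given reduced word of length
$s\leq n/2$ from a uniform point $x_0$. The probability that $x_j=x_0$ for some
$j\geq1$ is $O(s\log(2s)/n)$.
\end{lem}

\begin{proof}
Let $f_i$ be the edge crossed between $x_{i-1}$ and $x_i$. Call an interval
$I\subset\{1,\ldots,s\}$ \emph{crowded} if, for more than half of the $i\in I$,
there is another $i'\in I$ with $f_{i'}=f_i$. For $i<j$, let $E_{ij}$ be the event
that $x_i=x_j$ and $(i,j]$ is not crowded.

On $E_{ij}$, the circle labelled by the corresponding subword maps to $G_n$. This
map is proper for at least half of the ways to mark one edge. As $x_i$ is uniform
given $G_n$, Lemma \ref{l:upper} yields $\Prob(E_{ij})\leq2/(n-s)\leq4/n$. If no
interval is crowded, a return implies one of the events $E_{0j}$. It remains to
bound the probability that a crowded interval exists.

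Let $I$ be a minimal crowded interval. It contains more than $|I|/4$ pairs $i<j$
with $f_i=f_j$. For such a pair, either $x_i=x_j$, or the two crossings have
opposite directions. In the latter case $x_i=x_{j-1}$, with $j-1>i$ since the word
is reduced. By minimality, $E_{ij}$ or $E_{i,j-1}$ holds. Hence more than $|I|/8$
events $E_{ij}$ with $i,j\in I$ hold.

Let $D$ be the power of two with $D/2<|I|\leq D$. Then $I$ lies in one of $O(s/D)$
windows $[kD,(k+2)D]$. In a given window, the expected number of events that hold
is $O(D^2/n)$, so it exceeds $D/16$ with probability $O(D/n)$. We conclude by
summing over the windows and over $D$.
\end{proof}

\subsection{Admissible patterns}

\begin{defa}
A pattern is \emph{admissible} if it is folded, each of its components contains a
marked edge, and all edges incident to a branch vertex are marked.
\end{defa}

The pieces of an admissible pattern are paths, possibly reduced to a vertex, and
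marked edges are attached to their endpoints. In particular $c-e=\chi$ and
$c\leq2e$.

\begin{prp}\label{p:twosided}
There is an absolute constant $C$ such that, if $\Delta$ is admissible with at most
$m$ edges and $n\geq Cm\log(2m)$, then
\[
\Phi_n(\Delta)=n^{\chi(\Delta)}
\exp\Big(O\Big(\frac{m\,(e(\Delta)+\log(2m))}{n}\Big)\Big).
\]
\end{prp}

\begin{proof}
The upper bound is Lemma \ref{l:upper}. For the lower bound, map the $c$ pieces to
$G_n$ from independent uniform starting points. Call this placement \emph{good} if
no endpoint of a piece has the same image as another vertex of $\Delta$.

Condition on $G_n$ and place the pieces by decreasing length. Let $\phi_i$ be the
probability that the $i$-th piece violates the condition on its own. By Lemma
\ref{l:return}, $\E[\sum_i\phi_i]=O(m\log(2m)/n)$. An earlier piece with $k$
vertices excludes at most $4k$ starting points, and $\Delta$ has at most $2m$
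vertices. With $\beta=8m/n\leq1/2$, the placement is good with conditional
probability at least
\[
\prod_i(1-\beta-\phi_i)_+\geq(1-\beta)^c\Big(1-2\sum_i\phi_i\Big).
\]

Given a good placement, we install the marked edges one at a time. If such an edge
has label $b$ and its ends are sent to $y$ and $y'$, we compose $\sigma_b$ with a
transposition, if needed, so that $y$ is sent to $y'$. This deletes only the
$b$-edge leaving $y$ and the $b$-edge entering $y'$. As the placement is good and
$\Delta$ is folded, neither is the image of an unmarked edge or of a marked edge
already installed.

We end up with new permutations and a proper morphism. From these and the $e$
successive overwritten values $y\sigma_b$, one recovers the old permutations and
the placement. Hence $n^c\,\Prob(\text{good})\leq n^e\,\Phi_n(\Delta)$.
\end{proof}

\subsection{Hulls}

Let $\Theta$ be admissible, and consider a morphism from $\Theta$ to a folded graph
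$G$. Glue each marked edge to all the edges having the same image, and fold. In the
resulting graph, mark the images of the marked edges and all edges incident to a
branch vertex. This gives a new admissible pattern with a morphism to $G$. Repeat
until the morphism is proper.

\begin{defa}
The final quotient $\Theta\to\Delta$ is the \emph{hull} of the morphism. We denote
by $\cH(\Theta)$ the finite set of all hulls of morphisms defined on $\Theta$.
\end{defa}

\begin{lem}\label{l:hull}
Let $\Delta\in\cH(\Theta)$ and let $G$ be folded. A morphism $\Theta\to G$ has hull
$\Delta$ if and only if it factors through a proper morphism $\Delta\to G$. In
particular, $\sum_{\Delta\in\cH(\Theta)}\Phi_n(\Delta)$ is the expected number of
morphisms $\Theta\to G_n$.
\end{lem}

\begin{proof}
Let $\Theta=\Theta_0\to\Theta_1\to\cdots\to\Delta$ be the steps producing $\Delta$
from some morphism. A marked edge of $\Theta_i$ is sent to a marked edge of
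$\Delta$. So, for any proper morphism $\Delta\to G$, the edges of $\Theta_i$
sharing its image in $G$ are those sharing its image in $\Delta$. By induction, the
construction applied to $\Theta\to\Delta\to G$ goes through the same steps. The
converse holds by definition.
\end{proof}

Morphisms between folded graphs are locally injective. Hence every marked edge of a
hull $\Delta$ comes from a marked edge of $\Theta$ or is incident to a branch
vertex. Also, $\Delta$ has no more leaves than $\Theta$, so at most $4e(\Theta)$.
From $\sum_x(\deg x-2)=-2\chi(\Delta)$ we deduce
\begin{equation}\label{e:marks}
e(\Delta)\leq13\,e(\Theta)+6\,|\chi(\Delta)|.
\end{equation}

\subsection{Changing the number of points}

The set $\cH(\Theta)$ does not depend on $n$. A bound for a small number of points
$N$ can therefore be used for larger $n$.

\begin{prp}\label{p:transfer}
Let $\Theta$ be admissible with at most $m$ edges. Let $n\geq8N$ and
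$N\geq C_0m(e(\Theta)+\log(2m))$, where $C_0$ is a large absolute constant. Suppose
that $\cF\subset\cH(\Theta)$ satisfies
$\sum_{\Delta\in\cF}\Phi_N(\Delta)\leq MN^{\chi_0}$ for some $M>0$ and
$\chi_0\in\Z$. Then, for all $k\geq0$,
\begin{align*}
\#\{\Delta\in\cF:\chi(\Delta)=\chi_0-k\}&=O_{\chi_0}\big(M(2N)^k\big),\\
\sum_{\Delta\in\cF,\ \chi(\Delta)\leq\chi_0-k}\Phi_n(\Delta)
&=O_{\chi_0}\big(Mn^{\chi_0}(4N/n)^k\big).
\end{align*}
\end{prp}

\begin{proof}
By Proposition \ref{p:twosided} and \eqref{e:marks}, for any $n'\geq N$, a hull of
Euler characteristic $\chi$ satisfies
$2^{-1-|\chi|}\leq\Phi_{n'}(\Delta)/(n')^{\chi}\leq2^{1+|\chi|}$. The lower bound
at $n'=N$ gives the first claim. The upper bound at $n'=n$ then gives the second,
by summing a geometric series.
\end{proof}

\section{Closed paths in graphs of bounded rank}\label{s:closed}

This section is deterministic. We show that a closed path in a graph of bounded
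rank always carries a properly mapped pattern taken from a short list.

\subsection{Statement of the result}

Fix $R\geq0$. In this section implied constants depend on $R$ only, and
$\ell^{o(1)}$ stands for a quantity that is $O_{R,\eta}(\ell^\eta)$ for all
$\eta>0$.

For a subgroup $H$ and $h\in H\setminus\{1\}$, let $\Delta_H(h)$ be the image in
$\Sch(H)$ of the axis of $h$ in $\cT$. This is a finite connected graph without
leaves. It is contained in the image of any path of $\cT$ joining a vertex $\gamma$
to $h\gamma$.

\begin{prp}\label{p:list}
Let $w\neq1$ have length at most $\ell$. There exist
\begin{itemize}
\item a set $A$ of $\ell^{o(1)}$ edges of $\cT$, at distance $O(\ell)$ from $1$;
\item a finite set $\cC$ of triples $(\Pi,o,\gamma)$, where $\Pi$ is a pattern with
$O(\ell)$ edges and $c(\Pi)\leq e(\Pi)=O(1)$, $o$ is a vertex of $\Pi$ and
$\gamma\in\F$, such that
\begin{equation}\label{e:weight}
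\sum_{(\Pi,o,\gamma)\in\cC}\ell^{\,c(\Pi)-e(\Pi)}\leq\ell^{o(1)},
\end{equation}
\end{itemize}
with the following property. Whenever $w\in H$ and $\Delta_H(w)$ has rank at most
$R$, there are $(\Pi,o,\gamma)\in\cC$ and a proper morphism $\Pi\to\Delta_H(w)$
sending $o$ to $H\gamma$ and each marked edge to the image of an edge of $A$.
\end{prp}

\subsection{Local periods}

Let $W$ be a bi-infinite periodic reduced word. \emph{Positions} $s\in\Z$ lie
between letters, and $W[s,s']$ is the subword between two positions. The
\emph{$D$-context} of $s$ is $W[s-D,s+D]$. The \emph{local period} at $s$ is
\[
\lambda(s)=\min\{d\geq1: W[s-d,s]=W[s,s+d]\}.
\]
Whether $\lambda(s)\geq L$ depends only on the $L$-context of $s$ up to inversion.
We use three facts. The second and third are classical; see
\cite[Chapters 8 and 1]{Lo}.

\begin{enumerate}
\item[(P1)] If $\lambda(t)\geq L$, two distinct positions having the $D$-context of
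$t$ are at least $\min(L,D)$ apart. Indeed, a distance $d\leq D$ is a period of
this context, so that $\lambda(t)\leq d$.
\item[(P2)] By the critical factorization theorem of C\'esari--Vincent and Duval,
if $s'-s\geq2$, the least period of $W[s,s']$ is at most
$\max_{s<t<s'}\lambda(t)$.
\item[(P3)] By the theorem of Fine and Wilf, a word of length at least $p+p'$ with
periods $p$ and $p'$ has period $\gcd(p,p')$.
\end{enumerate}

\subsection{Proof of Proposition \ref{p:list}}

We argue by induction on $R$, the case $R=0$ being empty. Given $H$, set
$\Delta=\Delta_H(w)$. We construct a triple and a morphism, and keep track of the
number of possible outcomes as $H$ varies. An object depending on $H$ is called
\emph{cheap} if it takes $\ell^{o(1)}$ values. Boundedly many successive cheap
choices are cheap, and so is a divisor of a cheap non-zero integer of size
$O(\ell)$.

We work with a cheap element $h\in H$ of length $O(\ell)$ such that
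$\Delta_H(h)=\Delta$; initially $h=w$. Let $(\gamma_s)_{s\in\Z}$ be its axis, with
$\gamma_0$ closest to $1$ and $\gamma_{s+\ell_h}=h\gamma_s$. Let $W$ be the word
read along the axis, and put $x_s=H\gamma_s$. All positions chosen below have size
$O(\ell)$.

\subsubsection{Two ways to conclude}

We are done in each of the following situations.
\begin{enumerate}
\item[(A)] \emph{We find a cheap $h'\in H\setminus\{1\}$ of length $O(\ell)$ with
$\Delta_H(h')\subsetneq\Delta$.} As $\Delta$ has no leaves, $\Delta_H(h')$ has
smaller rank. We apply the induction hypothesis to each possible value of $h'$.
\item[(B)] \emph{We find cheap $s<s'$ such that the steps $(s,s+1)$ and $(s',s'+1)$
are consecutive crossings of one edge of $\Delta$.} If they have the same
direction, take for $\Pi$ the circle labelled $W[s,s']$ with its first edge marked.
Then $c=e=1$, we take $\gamma=\gamma_s$, and we put the edge
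$\{\gamma_s,\gamma_{s+1}\}$ in $A$. If they have opposite directions, then
$x_{s+1}=x_{s'}$, and $h'=\gamma_{s'}\gamma_{s+1}^{-1}$ satisfies (A).
\end{enumerate}

If $\Delta$ is a circle, its length divides $\ell_h$ and (B) applies. Otherwise the
branch vertices cut $\Delta$ into at most $3R$ \emph{arcs}. The \emph{depth} of a
vertex is its distance to the branch vertices. If $x_s=x_{s'}$ has depth at least
$D$, the $D$-contexts of $s$ and $s'$ are equal or inverse.

Let $L$ be the largest power of two such that
\begin{equation}\label{e:scale}
\text{for some $t$, we have $\lambda(t)\geq L$ and $x_t$ has depth at least $5L$.}
\end{equation}
If even $L=1$ fails, then $\Delta$ has $O(1)$ edges. An edge is then repeated
within $O(1)$ steps, and (B) applies. So we assume that $L$ exists. It is cheap
because $L\leq\ell_h$, and it depends only on $\Delta$, not on $h$.

\subsubsection{Reducing the number of large local periods}

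We claim that we may assume:
\begin{equation}\label{e:few}
\text{modulo $\ell_h$, the set $\{s:\lambda(s)\geq2L\}$ is covered by $O(1)$
intervals of length $L$.}
\end{equation}
Suppose this set is non-empty. Let $t_1$ be its first non-negative element, and
$t_{i+1}$ its first element not less than $t_i+10L$, for $i\leq12R$. By maximality
of $L$, each $x_{t_i}$ has depth less than $10L$.

To each $t_i$, associate the oriented arc containing the step $(t_i,t_i+1)$, and
the end of this arc nearer to $x_{t_i}$. Two of them, $t$ and $t'$, receive the
same data. Say that the depth $D$ of $x_{t'}$ is at least that of $x_t$. The path
through $x_t$ follows the whole arc. Hence, at some position $t''$ with
$|t''-t|\leq D<10L$, it crosses the same oriented edge as at $t'$. We have
$t''\neq t'$, and these two positions have the same $D$-context.

The position $t''$ is cheap. If $D=0$ it equals $t$. Otherwise, choose the power of
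two $D'$ with $D'\leq D<2D'$. By (P1), the positions having the $D'$-context of
$t'$ are at least $D'/5$ apart, so $O(1)$ of them lie within $2D'$ of $t$.

The subword between $t'$ and $t''$ is cyclically reduced and labels a closed path.
It defines the cheap element $h'=\gamma_{t'}\gamma_{t''}^{-1}\in H$, of length
$O(\ell)$, with $\Delta_H(h')\subset\Delta$. In the periodic extension of this
subword, a position of local period at least $2L$ either lies within $2L$ of an end
of the subword or has this property in $W$. By the choice of the $t_i$, the element
$h'$ satisfies \eqref{e:few}. If $\Delta_H(h')\neq\Delta$ we apply (A). Otherwise
we replace $h$ by $h'$, which proves the claim.

\subsubsection{A cheap context and its runs}

Call $s$ \emph{exceptional} if $\lambda(s)\geq2L$ or $s\in\ell_h\Z$, and
\emph{near} if it is within $10L$ of an exceptional position. Modulo $\ell_h$, the
near positions are covered by $O(1)$ intervals of length $L$. By (P2), the subword
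between two consecutive exceptional positions has a period less than $2L$.

Take $t$ as in \eqref{e:scale}. Translating by such a period if necessary, we find
a near position $\hat t\in[0,\ell_h)$ with the same $5L$-context. Let $\hat t_0$ be
the first position with $\lambda\geq L$ in the block $[kL,(k+1)L)$ containing
$\hat t$, and let $z$ be its $4L$-context. Given $h$ and $L$, there are $O(1)$
possibilities for $z$. The position $t_0=t-(\hat t-\hat t_0)$ has $4L$-context $z$
and local period at least $L$, and $x_{t_0}$ has depth at least $4L$.

Let $Z$ be the set of positions whose $4L$-context is $z$ or $z^{-1}$, and let $p$
be the least period of $z$. If $p<2L$, let $v$ be the word formed by the $p$
letters following the centre of $z$; it is cyclically reduced. In this case, a
\emph{run} is a maximal progression of difference $p$ made of elements of $Z$ with
the same $4L$-context. Along a run, $x_{s+p}=x_sv^{\pm1}$, where the sign is that of
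the context $z^{\pm1}$. If $p\geq2L$, each element of $Z$ is a run by itself. We
record three properties.

\smallskip
(R1) \emph{There are $O(1)$ ends of runs modulo $\ell_h$.} If $s\in Z$ is not near,
its $10L$-context has a period $p'<2L$. Then $p$ divides $p'$ by (P3), so this
context has period $p$, and $s\pm p$ belong to the run of $s$. Ends of runs are
thus near, and (P1) bounds their number. Note also that if a run is infinite, then
$W$ has least period $p$, which divides $\ell_h$.

\smallskip
(R2) \emph{No element of $Z$ lies strictly between two consecutive elements of a
run.} If it had the same context, $z$ would have a period less than $p$. If it had
the inverse context, a word of period $p$ would contain both $z$ and $z^{-1}$. Then
$v$ would be conjugate to $v^{-1}$, which is impossible in a free group.

\smallskip
Let $Y=\{x_s:s\in Z\}$, and call $y\in Y$ \emph{deep} if its depth is at least $4L$.
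If $y$ is deep, every $s$ with $x_s=y$ belongs to $Z$.

\smallskip
(R3) \emph{Among any $Q=48R+1$ points of $Y$, one is deep.} Each $y\in Y$ is the
centre of a path of $\Delta$ reading $z$. Associate to $y$ the oriented arc by
which this path leaves $y$. Suppose two points have the same oriented arc and are
at distance $d<L$ along it. The word between them then both follows and precedes
the centre of $z$, contradicting $\lambda(t_0)\geq L$. So each oriented arc carries
at most $8$ points that are not deep.

\subsubsection{Gaps and clusters}

Draw an arrow $y\to yv$ whenever these two points are visited at consecutive
elements of a run. Let $\Omega$ be the component of $x_{t_0}$ in the resulting
directed graph on $Y$. It is a segment, possibly a single point, or a cycle of some
length $\nu$. By (R2), distinct arrows come from non-overlapping subpaths of length
$p$, so there are at most $\ell_h/p$ arrows. From now on we only consider runs
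visiting $\Omega$. By (R2), they follow one another along $\Z$.

Suppose that the runs are finite. Let $V\subset\Omega$ be the set of points $x_s$
where $s$ is an end of a run. It has $O(1)$ elements, and contains the ends of
$\Omega$ if $\Omega$ is a segment. It cuts $\Omega$ into \emph{gaps}.
\begin{itemize}
\item A gap is \emph{long} if it has at least $Q$ interior points, and
\emph{short} otherwise. Let $K=O(1)$ bound the total number of arrows in short
gaps.
\item A \emph{cluster} is a maximal subset of $V$ connected by short gaps.
\item A run is \emph{long} if it visits an interior point of a long gap. It then
crosses that gap entirely.
\end{itemize}
Using (R3), select a deep point among the first $Q$ interior points of each long
gap. The path $(x_s)$ visits a selected point only at elements of long runs.

Let $\cN$ consist of the divisors of $\ell_h$ and of the non-zero integers $\mu+k$,
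where $|k|\leq K$ and $\mu$ is $0$ or the number of steps of a finite run. An
element of $\cN$ is cheap. We distinguish four cases, each excluding the previous
ones.

\smallskip
\emph{Case 1: $\Omega$ is a cycle and $\nu\in\cN$.} This includes the case of an
infinite run, for which $\nu$ divides $\ell_h/p$. Let $s$ be an end of a run, or an
element of $[0,p)$ in an infinite run; there are $O(1)$ choices. Some $y=x_sv^k$
with $0\leq k<Q$ is deep: by (R3) if $\nu\geq Q$, and because $x_{t_0}\in\Omega$
otherwise.

Let $\Pi$ be the circle labelled $v^\nu$ with its first edge marked, mapped to
$\Delta$ from $y$. By (R2), only one vertex of $\Pi$ is sent to $y$, so the
morphism is proper. The pattern, the element $\gamma=\gamma_sv^k$ and the lift of
the marked edge at $\gamma$ are cheap, and $c=e=1$.

\smallskip
Outside Case 1 the runs are finite, and \emph{the two ends of a long run lie in
different clusters}. Otherwise, we could close up a long run of $\mu$ steps through
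short gaps. The resulting closed walk in $\Omega$ would cross a long gap in one
direction only. So $\Omega$ would be a cycle, and $\nu$ would divide a non-zero
integer $\mu+k$ with $|k|\leq K$.

\smallskip
\emph{Case 2: there is no long gap.} Then $\Omega$ has at most $K$ arrows. As we
are not in Case 1, it is a segment, and each run has $O(1)$ elements. By (R1), the
visits to the deep point $x_{t_0}$ are cheap. We apply (B) to an edge incident to
this point.

\smallskip
\emph{Case 3: a long run ends in the cluster where the next long run begins.} Let
$s<s'$ be the two positions. Going through short gaps, $x_{s'}=x_sv^k$ with
$|k|\leq K$. The element $h'=\gamma_{s'}v^{-k}\gamma_s^{-1}\in H$ is cheap and has
length $O(\ell)$.

If $h'=1$, then $W[s,s']=v^k$ with $k\neq0$. The first and last letters of this
word force both $s$ and $s'$ to have context $z$ if $k>0$, and $z^{-1}$ if $k<0$.
Then $W[s-4L,s'+4L]$ has period $p$, and $s,s'$ lie in the same run, which is
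false. So $h'\neq1$.

The graph $\Delta_H(h')$ lies in the union of the path $x_s,\ldots,x_{s'}$ and the
paths along short gaps. These avoid the selected points, so (A) applies.

\subsubsection{The remaining case}

We are left with \emph{Case 4}, in which none of the above holds. A \emph{jump} is
the subpath from the last element of a run to the first element of the next one.
Build $\Pi$ on the vertex set $V$ by attaching
\begin{itemize}
\item for each gap with $k$ arrows, a path labelled $v^k$;
\item for each jump modulo $\ell_h$, a path with the same label.
\end{itemize}
In each long gap, mark the edge following the selected point. The pattern $\Pi$ has
at most $\ell_h$ edges and maps to $\Delta$. By (R2), a selected point is the image
of only one vertex, which is interior to a reduced path. The morphism is therefore
proper. The marked edges have cheap lifts to $\cT$, based at vertices $\gamma_sv^k$
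with $s$ an end of a run and $k\leq Q$. We take $o=x_s$ and $\gamma=\gamma_s$ for
one such $s$. It remains to check \eqref{e:weight}.

Long runs generate an equivalence relation on clusters, with $\rho$ classes say.
Jumps generate another one, whose classes correspond to the $c(\Pi)$ pieces of
$\Pi$. Form the bipartite multigraph whose vertices are the classes of both
relations, each cluster being an edge between its two classes. It is connected,
because runs and jumps link all points of $V$, and a run that is not long stays
within a cluster.

List the clusters in which the successive long runs begin and end. Consecutive
terms are distinct, since Cases 1 and 3 are excluded. They share, alternately, a
class of the first and of the second relation. This is an infinite non-backtracking
walk, so the multigraph is not a tree. Hence there are at least $\rho+c(\Pi)$
clusters.

The number of clusters is $e(\Pi)+1$ if $\Omega$ is a segment, and $e(\Pi)$ if it is
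a cycle. Setting $\kappa=\rho-1$ and $\kappa=\rho$ respectively, we obtain
\[
0\leq\kappa\leq e(\Pi)-c(\Pi).
\]

Finally, we count the possibilities for $\Pi$, given $h$, $L$ and $z$. There are
$O(1)$ choices for the set of runs visiting $\Omega$, the coincidences and the order
of their ends in $\Omega$, the list of short gaps with their lengths, and the
selected points.

Use a coordinate on $\Omega$, in $\Z$ or $\Z/\nu\Z$, which increases by one along
each arrow. The lengths of the runs are known. So, within each of the $\rho$
classes, the coordinates of the points of $V$ are determined by one of them. The
lengths of all gaps are thus determined by $\rho-1$ differences of coordinates,
together with $\nu$ when $\Omega$ is a cycle. This gives $O(\ell^\kappa)$ patterns,
each contributing at most $\ell^{-\kappa}$ to \eqref{e:weight}. Proposition
\ref{p:list} is proven. \qed

\section{The expected number of fixed points}\label{s:fix}

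From now on we fix $\epsilon>0$, assume $n\geq\ell^{1+\epsilon}$, and set
$N=\lceil\ell^{1+\epsilon/2}\rceil$. We may assume that $\ell$ exceeds any constant
$\ell_0$ depending on the fixed parameters. Indeed, a smaller $\ell$ can be replaced
by $\ell_0$ when $n\geq\ell_0^{1+\epsilon}$, and for smaller $n$ all quantities are
bounded. In particular $n\geq8N$. We may also assume $w$ cyclically reduced.

\subsection{Discarding tangled points}

\begin{prp}\label{p:rough}
For every $\eta>0$ and every $w\neq1$ of length at most $\ell$, we have
$\E[\fix_n(w)]=O_{\epsilon,\eta}(\ell^\eta)$.
\end{prp}

\begin{proof}
Apply Proposition \ref{p:list} with $R=\lceil2+2/\epsilon\rceil$. Let $b$ be the
first letter of $w$. Let $T$ be the smallest subtree of $\cT$ containing $A$ and the
path from $1$ to $wb$. Mark the edges of $A$, the first edge of this path, and the
edges at branch vertices. This admissible pattern has $\ell^{1+o(1)}$ edges, of which
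$\ell^{o(1)}$ are marked.

A point $x$ defines a morphism $T\to G_n$ sending $1$ to $x$. Call $x$
\emph{tangled} if the hull of this morphism has rank greater than $R$. By Lemma
\ref{l:hull}, $\sum_{\Delta\in\cH(T)}\Phi_N(\Delta)=N$. By Proposition
\ref{p:transfer}, the expected number of tangled points is $O(n(4N/n)^{R+1})$. This
is $O_\epsilon(1)$, because $N/n\leq2n^{-\epsilon/(2+2\epsilon)}$.

Now let $x$ be fixed by $w$ and not tangled. Let $\Delta$ be its hull and $H$ the
fundamental group of $\Delta$ at the image of $1$, so that $\Delta$ embeds in
$\Sch(H)$. The first and last edges of the path from $1$ to $wb$ have the same image
in $G_n$, hence in $\Delta$. Therefore $w\in H$ and $\Delta_H(w)\subset\Delta$.

Proposition \ref{p:list} provides $(\Pi,o,\gamma)\in\cC$ and a proper morphism
$\Pi\to\Delta$ sending marked edges to marked edges. The composite $\Pi\to G_n$ is
proper, and it determines $x$ since it sends $o$ to $x\gamma$. By Lemma
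\ref{l:upper} and \eqref{e:weight}, the expected number of such points is at most
\[
\sum_{\cC}\Phi_n(\Pi)=O\Big(\sum_{\cC}n^{c(\Pi)-e(\Pi)}\Big)\leq\ell^{o(1)}.\qedhere
\]
\end{proof}

Let $\Theta_w$ be the circle labelled $w$ with its first edge marked. Its hulls have
$\chi\leq0$, and Lemma \ref{l:hull} gives
\begin{equation}\label{e:sum}
\E[\fix_n(w)]=\sum_{\Delta\in\cH(\Theta_w)}\Phi_n(\Delta).
\end{equation}
Proposition \ref{p:rough}, applied with $\epsilon/2$, bounds the same sum on $N$
points by some $M=\ell^{o(1)}$. Proposition \ref{p:transfer} then gives, for fixed
$k$,
\begin{equation}\label{e:count}
\#\{\Delta\in\cH(\Theta_w):\chi(\Delta)=-k\}=O(MN^k),\qquad
\sum_{\substack{\Delta\in\cH(\Theta_w)\\ \chi(\Delta)\leq-k}}\Phi_n(\Delta)
=O\big(M(N/n)^k\big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:alg}]
Let $H$ be an algebraic extension of $w$, and $\Delta$ the hull of
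$\Theta_w\to\Sch(H)$. Choose a spanning tree of $\Delta$ containing all unmarked
edges. The other edges have distinct images, outside the image of the tree. So
$\pi_1(\Delta)$ is a free factor of the fundamental group of the image of $\Delta$,
hence of $H$. It contains $w$, so it equals $H$. We conclude by \eqref{e:count},
$\epsilon$ being arbitrary.
\end{proof}

\subsection{Expansion for one pattern}

\begin{prp}\label{p:expansion}
Let $\Delta$ be admissible, with at most $\ell$ unmarked edges and at most $e$ marked
edges. For every $r\geq0$ there are coefficients $c_k=O(N^k)$, independent of $n$,
such that
\[
\Phi_n(\Delta)=n^{\chi(\Delta)}\Big(\sum_{k<r}c_kn^{-k}+O\big((N/n)^r\big)\Big).
\]
The implied constants depend on $\epsilon$, $e$ and $r$.
\end{prp}

\begin{proof}
The case $r=0$ is Lemma \ref{l:upper}. Assume the result at order $r$ for all $e$.
We prove it at order $r+1$ by induction on the first Betti number of $\Delta$. Write
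$\chi=\chi(\Delta)$.

Suppose first that $\Delta$ is a forest. By Lemma \ref{l:hull},
\[
\Phi_n(\Delta)=n^\chi-\sum_{\Delta'\in\cH(\Delta)\setminus\{\Delta\}}\Phi_n(\Delta').
\]
A locally injective map between trees is injective, so $\chi(\Delta')\leq\chi-1$ in
this sum. Apply Proposition \ref{p:transfer} with $\chi_0=\chi$. The terms with
$\chi(\Delta')<\chi-r$ contribute $O(n^\chi(N/n)^{r+1})$. For $1\leq k\leq r$, there
are $O(N^k)$ terms with $\chi(\Delta')=\chi-k$, and they have $O(1)$ marked edges by
\eqref{e:marks}. Expanding each of them at order $r$ gives the claim.

Otherwise, choose a marked edge $y\to y'$ lying on a cycle, with label $b$. Let
$\Delta^+$ be the disjoint union of $\Delta$ and a marked $b$-edge $a\to a'$. Let
$\Delta^-$ be obtained by replacing these two edges with marked edges $y\to a'$ and
$a\to y'$. Both patterns are admissible, of Euler characteristic $\chi+1$.
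Exchanging the values of $\sigma_b$ at the images of $y$ and $a$ shows that
$\Phi_n(\Delta^+)=\Phi_n(\Delta^-)$.

Let $\cF$ be the set of $\Delta'\in\cH(\Delta^+)\setminus\{\Delta^+\}$ such that
$\Delta\to\Delta'$ is proper. A morphism $\Delta^+\to G_n$ is proper on $\Delta$ if
and only if its hull is $\Delta^+$ or belongs to $\cF$. Hence
\[
n\,\Phi_n(\Delta)=\Phi_n(\Delta^-)+\sum_{\Delta'\in\cF}\Phi_n(\Delta').
\]
The last sum counts morphisms for which the extra edge has the same image as an edge
of $\Delta$. It is therefore at most $(\ell+e)\Phi_n(\Delta)$. Letting $n\to\infty$
in Proposition \ref{p:twosided}, we see that $\chi(\Delta')\leq\chi$ on $\cF$.

On $N$ points, this sum is at most $N\Phi_N(\Delta)=O(N^{\chi+1})$. So we can treat
it as in the case of a forest, now with $\chi_0=\chi+1$. Finally, $\Delta^-$ has a
smaller first Betti number than $\Delta$, and has an expansion at order $r+1$.
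\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

In \eqref{e:sum}, the hulls with $\chi\leq-r$ contribute $O(M(N/n)^r)$ by
\eqref{e:count}. For $k<r$, there are $O(MN^k)$ hulls with $\chi=-k$. Each has
$O(1)$ marked edges, and we expand it at order $r$ by Proposition
\ref{p:expansion}. This expresses $\E[\fix_n(w)]$ as a polynomial of degree less than
$r$ in $1/n$, up to an error $O(M(N/n)^r)$. Letting $n\to\infty$ identifies its
coefficients with the $a_k(w)$. Since $MN^r=O(\ell^{(1+\epsilon)r})$, the theorem
follows. \qed

\section{Poisson approximation}\label{s:poisson}

We now prove Theorem \ref{t:poisson}. Set $\delta=\ell^{1+2\epsilon/3}/n$, so that
$MN/n=O(\delta)$. It is enough to obtain the bound $O(\delta\log\ell)$.

\subsection{Most edges of a cycle are private}

Let $u_1,\ldots,u_{|u|}$ be the cyclic rotations of $u$.

\begin{defa}
For $j\leq q$, a \emph{flag} of type $(i,j)$ is a triple $(y,i,j)$ such that $y$ has
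period exactly $j$ under $u_i$. We call $j$ its \emph{period} and $1/(j|u|)$ its
\emph{weight}. Its \emph{edge} is the first edge of the path reading $u_i$ from $y$.

A $j$-cycle of $u$ defines a closed path in $G_n$, called a \emph{circuit}, which
carries $j|u|$ flags. A flag is \emph{simple} if no other flag of its circuit has the
same edge. It is \emph{private} if no other flag of smaller or equal period has the
same edge.
\end{defa}

\begin{lem}\label{l:private}
For $j\leq q$ we have $\E[jC_j]=1+O(\delta)$. The expected total weight of the flags
that are not private is $O(\delta\log\ell)$.
\end{lem}

\begin{proof}
There are $jC_j$ flags of type $(i,j)$, and each defines a morphism
$\Theta_{u_i^j}\to G_n$. The simple ones correspond exactly to the proper morphisms.
Their expected number is $1+O(\delta)$ by Proposition \ref{p:twosided}. A hull with
$\chi=0$ is a circle labelled $u_i^{j'}$ with $j'|j$, and a flag of period $j$ can
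only have such a hull if $j'=j$. So the other flags have hulls with $\chi\leq-1$, and
their expected number is $O(\delta)$ by \eqref{e:count}. This proves the first claim.

Consider two distinct simple flags of given types with the same edge $f$. Starting
along $f$ from the same vertex $y$, their circuits read $bg$ and $bg'$. We have
$g\neq g'$, because $u$ is neither a proper power nor conjugate to its inverse. The
paths reading $g^{-1}$ and $g'^{-1}$ from $y$ end at the same point and avoid $f$.
Revealing them first, we see that the expected number of such pairs is at most
\[
\frac{\E[\fix_n(g^{-1}g')]}{n-2\ell}\leq\frac{\ell^{o(1)}}{n},
\]
by Proposition \ref{p:rough}.

Call a flag \emph{bad} if it is not simple or belongs to such a pair. There are at
most $\ell$ types, so each type has $O(\delta)$ bad flags on average. Their expected
total weight is $O(\delta\log\ell)$.

A flag that is neither bad nor private is the only simple flag on its edge. It shares
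this edge with a non-simple flag, whose weight is at least as large. The total weight
of such flags is thus at most that of the bad ones.
\end{proof}

\subsection{Proof of Theorem \ref{t:poisson}}

Let $\eta_{ij}$ be the expected number of non-private flags of type $(i,j)$. We claim
that, for any function $\psi$ with $|\psi|\leq1$,
\begin{equation}\label{e:stein}
\E[\psi(C_1,\ldots,C_{j-1},C_j+1)]-\E[jC_j\,\psi(C_1,\ldots,C_j)]
=O(\delta+\eta_{ij}).
\end{equation}

Write $u_i^j=bg$; by symmetry we may assume $b\in B$. Let $\sigma$ denote the family
of permutations, let $y$ be a uniform point, and put $y'=yg^{-1}$. By Lemma
\ref{l:return}, with probability $1-O(\delta)$ this is a good placement of the single
piece of $\Theta_{u_i^j}$. We then install the $b$-edge $y\to y'$ as in the proof of
Proposition \ref{p:twosided}. This gives permutations $\sigma'$ for which $(y,i,j)$
is a flag.

The map $(\sigma,y)\mapsto(\sigma',y,y\sigma_b)$ is injective. It takes values in the
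set of triples $(\sigma',y,y'')$ where $(y,i,j)$ is a flag of $\sigma'$ and $y''$ is
any point. Give each triple the same mass as a pair $(\sigma,y)$. The total mass of
the triples is $\E[jC_j]=1+O(\delta)$. So our map is a measure-preserving bijection,
outside sets of mass $O(\delta)$ on both sides.

Passing from $\sigma$ to $\sigma'$ increases $C_j$ by one and preserves
$C_1,\ldots,C_{j-1}$, except in the following three situations.
\begin{itemize}
\item A circuit of $\sigma$ of period at most $j$ uses the $b$-edge leaving $y$ or
the one entering $y'$. Given $\sigma$, each of these points is uniform, and there are
$O(\ell)$ flags on average. This has mass $O(\ell/n)$.
\item The flag $(y,i,j)$ is not private for $\sigma'$. This has mass at most
$\eta_{ij}$.
\item This flag is private, but a circuit of $\sigma'$ of period at most $j$ uses the
other new edge, which is the $b$-edge entering $y''$.
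\end{itemize}
The mass of the last situation is at most $1/n$ times the expected number of pairs
made of a private flag of type $(i,j)$ and a flag of period at most $j$. Pairs in the
same circuit contribute $O(\ell)$. For the others, reveal the circuit of the second
flag, and then the path reading $g^{-1}$ from $y$. The edge of the private flag has
not been revealed, so it is present with probability at most $1/(n-2\ell)$. Summing
over $y$ and over the second flag gives $O(\ell)$ again. This proves
\eqref{e:stein}.

We conclude by Stein's method. For $\lambda>0$ and any set $S$ of non-negative
integers, there is a function $\psi$ with $|\psi|\leq1$ such that
\[
\lambda\psi(k+1)-k\psi(k)=\mathbf 1_S(k)-\mathrm{Po}_\lambda(S)
\quad\text{for all }k\geq0,
\]
where $\mathrm{Po}_\lambda$ is the Poisson law \cite[Lemma 1.1.1]{BHJ}. Apply this
with $\lambda=1/j$, for each value of $(C_1,\ldots,C_{j-1})$, and average
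\eqref{e:stein} over $i$. The law of $(C_1,\ldots,C_j)$ is then within total
variation distance
\[
O\Big(\frac{\delta}{j}+\sum_{i=1}^{|u|}\frac{\eta_{ij}}{j|u|}\Big)
\]
of the product of the law of $(C_1,\ldots,C_{j-1})$ with $\mathrm{Po}_{1/j}$. By
Lemma \ref{l:private}, the sum of these errors over $j\leq q$ is
$O(\delta\log\ell)$. \qed

\end{document}
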